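\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{intro}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand\cA{\mathscr A}\newcommand\cB{\mathscr B}\newcommand\cC{\mathscr C}
\newcommand\cD{\mathscr D}\newcommand\cE{\mathscr E}\newcommand\cF{\mathscr F}
\newcommand\cG{\mathscr G}\newcommand\cK{\mathscr K}\newcommand\cL{\mathscr L}
\newcommand\cM{\mathscr M}\newcommand\cN{\mathscr N}\newcommand\cP{\mathscr P}
\newcommand\cQ{\mathscr Q}\newcommand\cR{\mathscr R}\newcommand\cS{\mathscr S}
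\newcommand\cV{\mathscr V}\newcommand\cW{\mathscr W}
\newcommand\ZZ{\mathbb Z}\newcommand\unit{\mathbf I}
\newcommand\Cat{\mathsf{Cat}}\newcommand\id{\mathrm{id}}
\newcommand\sat{^{\mathsf s}}\newcommand\cg{^{\mathsf c}}
\newcommand\dbc{^{\Delta\mathsf{bc}}}\newcommand\cov{^{\mathsf{cov}}}
\newcommand\pbh[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lex}{Lex}\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}\DeclareMathOperator{\Ind}{Ind}

\title{Left-exact Localizations of Enriched $\infty$-Topoi:\\ Higher Sheaves without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anel, Biedermann, Finster and Joyal described the left-exact localization of an $\infty$-topos generated by a set of maps $\Sigma$ as a category of $\Sigma$-sheaves.
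We extend their theorem to topoi enriched in a monoidal $\infty$-category $\cV$, where descent and universality of colimits may both fail.
This includes presheaves on $(\infty,n)$-categories.
Once a dense class of finite objects of $\cV$ is fixed, the theorem holds if and only if filtered colimits in $\cV$ are left-exact.
The proof gives an explicit left-exact plus-construction.
The original statement is false for general presentable categories, even locally cartesian closed ones, and we prove a substitute whenever filtered colimits are left-exact.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Covering sieves suffice to describe the left-exact localizations of a 1-topos, but not those of an $\infty$-topos.
A sheaf condition adapted to the higher case was found by Anel, Biedermann, Finster and Joyal \cite{ABFJ}.
Given a set of maps $\Sigma$ in an $\infty$-topos, they call an object a \emph{$\Sigma$-sheaf} when it is local for all base changes of all iterated diagonals $\Delta^n u$, with $u\in\Sigma$.
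Their main theorem \cite[Theorem 4.3.3]{ABFJ} identifies the $\Sigma$-sheaves with the left-exact localization generated by $\Sigma$.
Anel and Leena Subramaniam proved the same for $n$-topoi, for all $n\le\infty$ \cite[Theorem 3.4.16]{ALS}.

Both proofs need colimits to be universal, so that saturating a class of maps preserves its closure under base change.
The proof in \cite{ABFJ} also uses descent to control diagonals.
Many categories of sheaves have neither property.
Colimits are not universal in the category of $\infty$-categories, for example, so these proofs do not apply to presheaves on an $(\infty,2)$-category.

\medskip
This paper has two aims.
\begin{enumerate}
\item We prove the theorem for \emph{enriched} topoi, together with a formula for the maps that become invertible and a formula for the sheafification (Theorem~\ref{main}).
\item We determine the bases of enrichment for which it holds (Theorem~\ref{converse}), and what survives in more general presentable categories (Theorem~\ref{ab5}).
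\end{enumerate}

From here on we omit the prefix ``$\infty$''.
A \emph{base} is a presentably monoidal category $\cV$ with a set of objects $\cG$, containing the unit, whose closure $\cF$ under finite colimits and retracts is dense.
An enriched functor is \emph{left-exact}, or \emph{lex}, if it preserves finite limits and the cotensors $(-)^G$ for $G\in\cG$.
The base is \emph{exact} if filtered colimits in $\cV$ commute with these operations.
A \emph{$\cV$-topos} is an accessible lex localization $a:\PSh_\cV(\cC)\to\cE$ of a category of enriched presheaves.
Table~\ref{table} lists some exact bases.

\begin{table}[htbp]
\centering
\caption{Exact bases}\label{table}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
$\cV$ & $\cG$ & $\cV$-topoi\\
\hline
spaces & the point & topoi\\
$(n-1)$-truncated spaces & the point & $n$-topoi\\
abelian groups & $\ZZ$ & Grothendieck abelian categories\\
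spectra & the spheres $S^{-n}$, $n\geq 0$ & stable presentable categories\\
categories & $[0]$ and $[1]$ & lex localizations of presheaves on $(\infty,2)$-categories\\
$(\infty,n)$-categories & the cells & the same for $(\infty,n+1)$-categories\\
\hline
\end{tabular}
\end{table}

We write $[X,Y]\in\cV$ for the enriched hom.

\begin{intro}{Definition~\ref{def:sheaf}}
An object $X$ of a $\cV$-topos $\cE$ is a $\Sigma$-sheaf if $[w,X]$ is invertible whenever $w$ is a base change of a map $\Delta^n(u^G)$, with $u\in\Sigma$, $G\in\cG$ and $n\ge0$.
\end{intro}

\begin{intro}{Theorems~\ref{main} and~\ref{converse}}
Suppose that the base is exact, and let $\Sigma$ be a set of maps in a $\cV$-topos $\cE$.
Then the $\Sigma$-sheaves form a $\cV$-topos $\Sh(\cE,\Sigma)$, reflective in $\cE$.
The reflector is lex, and it is universal among the cocontinuous lex $\cV$-functors that invert $\Sigma$.
Conversely, if the $\Sigma$-sheaves admit a lex reflector for all $\cE$ and $\Sigma$, then the base is exact.
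\end{intro}

The first two rows of the table recover the theorems quoted above.
Whenever $\cG$ consists of the unit alone, the statement of \cite{ABFJ} holds word for word (Corollary~\ref{verbatim}).
For $(\infty,2)$-categories, the only change is to replace $u$ by $u^{[1]}$.

The sheaf condition can be tested over the representable objects $g_c=a(y_c)$, although base change does not preserve colimits.
For $u:A\to B$ in $\Sigma$ and $k:K\to K'$ in $\cF$, consider the map
\[
\pbh ku:A^{K'}\longrightarrow A^K\times_{B^K}B^{K'} .
\]
We call its base changes $R\to g_c$ the \emph{elementary covers}.
Theorem~\ref{main} shows that the sheaves are the objects local for the set $\Sigma\cov$ of elementary covers.
It also shows that the class inverted by the reflector is
\[
\Sigma\cg=(\cF\otimes\Sigma\cov)\sat ,
\]
where $(-)\sat$ is the closure under isomorphisms, composition and colimits.
As in \cite{ABFJ}, no closure under 3-for-2 is required.

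\medskip
Here is the idea of the proof.
Among lex functors, we freely adjoin to the identity functor a diagonal filler for the identity square $u\to u$.
The result is a lex endofunctor $T_u$.
It can be computed at each object $c\in\cC$ separately, because evaluation at $c$ is a lex left adjoint.
Write the arrow $u(c)$ of $\cV$ as a filtered colimit of arrows $k_i$ of $\cF$.
Each map $k_i\to u(c)$ determines an elementary cover $R_i\to g_c$, and we find
\[
T_uX=a(X^+),\qquad X^+(c)=\colim_i\,[R_i,X].
\]
The fillers force the countable iterate of $T_u$ to invert $u$, and hence all its elementary covers.
A transfinite composite of these iterates is the sheafification.

\medskip
One would most like the theorem of \cite{ABFJ} to hold, unchanged, in every presentable category with left-exact filtered colimits.
This is false.
It fails in a compactly generated category with universal colimits (Example~\ref{ex:quasi}), and it fails for arrows of groups (Example~\ref{ex:groups}).
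It becomes true if cobase changes and codiagonals are added to the definition of a sheaf (Theorem~\ref{ab5}).

We also consider the other hypothesis of the theorem, that $\Sigma$ is a set.
In an ordinary topos, sheafification with respect to a proper class is left-exact and universal whenever it exists, and it always exists under the weak Vop\v enka principle (Theorem~\ref{classes}).
We do not determine whether that principle is necessary.

\medskip
Let us situate these results.
For enriched 1-categories, finite limits were studied by Kelly \cite{Kel}, and lex localizations of presheaf categories by Garner and Lack \cite{GL}.
Sheaves for topologies made of sieves were developed by Street \cite{Str} for 2-categories, and by Borceux and Quinteiro \cite{BQ} over regular locally finitely presentable bases.
Abell\'an and Martini \cite{AM} characterize their $(\infty,2)$-topoi as localizations preserving oriented pullbacks, so the topoi enriched in categories considered here are among theirs.
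The authors of \cite{ABFJ} have recently constructed left-exact monoidal localizations from maps of a special kind, which they call tidy \cite{Tidy}.
Our maps are arbitrary.

The closest antecedent of $T_u$ is the plus-construction of \cite{ALS}, which need not be left-exact for the generators used there \cite[Remark 3.4.17]{ALS}.
Iterating lex functors transfinitely is a technique of \cite[Sections 6.2.2 and 6.3.3]{HTT}.
Proving convergence by factoring the transition maps is an idea of Goodwillie \cite[Lemma 1.9]{Goo}.

\section{Preliminaries}

\subsection{Conventions and notations}

We follow the conventions of \cite{ABFJ}.
A category is an $(\infty,1)$-category, $\cS$ is the category of spaces, and $\cE^\to$ is the arrow category of $\cE$.
Limits, colimits and retracts of maps are taken in $\cE^\to$.
A class of maps is \emph{saturated} if it contains the isomorphisms and is closed under composition and colimits.
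It is then closed under retracts.

We write $\Lambda\sat$ for the saturated class generated by $\Lambda$.
It has the same right orthogonal $\Lambda^\perp$ as $\Lambda$.
If $\Lambda$ is a set of maps in a presentable category, then $(\Lambda\sat,\Lambda^\perp)$ is a factorization system \cite[Proposition 5.5.5.7]{HTT}.

\begin{lemma}[{\cite{ALS}, \cite[Lemmas 2.2.5, 3.1.15 and 4.1.7]{ABFJ}}]\label{finlim}
In a category with finite limits, let $\cA$ be a class of maps that contains the isomorphisms and is closed under composition.
Then $\cA$ is closed under finite limits if and only if it is closed under base change and diagonals.
In that case, $gf\in\cA$ and $g\in\cA$ imply $f\in\cA$.
\end{lemma}

\subsection{Enriched categories}

Let $\cV$ be a presentable category with a monoidal structure that is cocontinuous in each variable.
We do not assume symmetry, and we denote the unit by $\unit$.
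A \emph{presentable $\cV$-category} $\cM$ is a left $\cV$-module in presentable categories.
Its enriched homs and cotensors are defined by
\[
\Map(K,[X,Y])=\Map(K\otimes X,Y)=\Map(X,Y^K).
\]
The $\cV$-functors between such categories are the lax $\cV$-linear functors.
We call a $\cV$-functor \emph{cocontinuous} if it preserves both colimits and tensors.

We use the following standard facts; see \cite{Hin20,Hin23,Hei,RZ}, and \cite[Corollary 7.3.2.7]{HA} for (E4).
In them, $\cM$ denotes a presentable $\cV$-category.
\begin{itemize}
\item[(E1)] In the category $\Fun_\cV(\cD,\cM)$ of $\cV$-functors, limits and colimits are computed objectwise, and invertibility is tested objectwise. This category is presentable when $\cD$ is small.
\item[(E2)] Put $h^d=[d,-]:\cD\to\cV$. For $F:\cD\to\cV$ we have $\Map(h^d,F)=\Map(\unit,Fd)$, naturally in $d$ and $F$.
\item[(E3)] A small $\cV$-category $\cC$ has a fully faithful Yoneda functor $y:\cC\to\PSh_\cV(\cC)$ to a presentable $\cV$-category. Restriction along $y$ is an equivalence from the cocontinuous $\cV$-functors $\PSh_\cV(\cC)\to\cM$ to $\Fun_\cV(\cC,\cM)$; we write $F\mapsto F_!$ for its inverse. The evaluations $e_c(X)=X(c)=[y_c,X]$ are cocontinuous and jointly conservative.
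\item[(E4)] A cocontinuous $\cV$-functor between presentable $\cV$-categories has an enriched right adjoint, which preserves limits and cotensors. In particular $[X,-]$ preserves limits and cotensors.
\end{itemize}

An object $X\in\cM$ is \emph{local} for a map $w$ if $[w,X]$ is invertible.
For a set of maps $W$, the $W$-local objects form a presentable reflective subcategory $\Loc(\cM,W)$, closed under cotensors.
Its reflector is therefore a cocontinuous $\cV$-functor, and it is the universal one that inverts $W$ (\cite[Section 5.5.4]{HTT}, \cite[Proposition 2.2.1.9]{HA}).

We need a few properties of left Kan extension.

\begin{lemma}\label{kan}
Let $\iota:\cD\subseteq\cP=\PSh_\cV(\cC)$ be a small full subcategory containing the representables.
There are colimit-preserving functors $\Fun_\cV(\cD,\cM)\to\Fun_\cV(\cP,\cM)$, written $F\mapsto\widehat F$, with natural isomorphisms
\[
\widehat F\iota=F,\qquad \widehat{h^d}=[d,-],\qquad \widehat{eF}=e\widehat F\ \ \text{for $e$ cocontinuous},\qquad \widehat\iota=\id_\cP .
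\]
\end{lemma}

\begin{proof}
Let $y'$ be the Yoneda functor of $\cD$, and let $N$ be the right adjoint of $\iota_!:\PSh_\cV(\cD)\to\cP$.
Put $\widehat F=F_!N$.
This construction preserves colimits and commutes with cocontinuous $\cV$-functors.
We have $N\iota=y'$ because $\iota$ is fully faithful, so $\widehat F\iota=F$.
We have $(h^d)_!=[y'_d,-]$, so $\widehat{h^d}=[y'_d,N-]=[d,-]$.

If $d=y_c$, the canonical map $[y'_d,Z]\to[d,\iota_!Z]$ is invertible for all $Z$.
Indeed, both sides are cocontinuous in $Z$, and they agree on representables.
Taking $Z=NX$ shows that every $e_c$ inverts the counit $\iota_!NX\to X$.
Hence $\widehat\iota=\id_\cP$.
\end{proof}

\subsection{Bases and enriched topoi}

\begin{definition}[Base]
Let $\cG$ be a set of objects of $\cV$ containing $\unit$, and let $\cF\subseteq\cV$ be its closure under finite colimits and retracts.
We say that $(\cV,\cG)$ is a \emph{base} if $\cF$ is dense, that is, if the restricted Yoneda functor $\cV\to\Fun(\cF^{\mathrm{op}},\cS)$ is fully faithful.

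A $\cV$-functor is \emph{lex} if it preserves finite limits and cotensors by objects of $\cF$.
We say that \emph{filtered colimits are lex} in $\cM$ if they commute with finite limits and with these cotensors.
The base is \emph{exact} if filtered colimits are lex in $\cV$.
\end{definition}

In both conditions it is enough to consider cotensors by objects of $\cG$, since $K\mapsto X^K$ takes colimits to limits.
Lex functors are closed under composition and retracts.
They are closed under filtered colimits when filtered colimits are lex in their target.
By density, $X$ is local for $w$ if and only if $\Map(K\otimes w,X)$ is invertible for every $K\in\cF$.

\begin{example}\label{ex:bases}
Suppose that $\cG\ni\unit$ is a set of compact generators of $\cV$, and that $G\otimes G'$ is compact for all $G,G'\in\cG$.
Then $\cF$ is the category of compact objects and the base is exact.
All the bases of Table~\ref{table} are of this kind; see \cite{Rez} for the cartesian closed category $\Cat_n$ of $(\infty,n)$-categories.
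Further examples, with $\cG=\{\unit\}$, are pointed spaces, connective spectra and $E_\infty$-monoids.
\end{example}

\begin{definition}[$\cV$-topos]
A \emph{$\cV$-topos} is a presentable $\cV$-category $\cE$ that admits a cocontinuous lex $\cV$-functor $a:\PSh_\cV(\cC)\to\cE$ with a fully faithful right adjoint, for some small $\cC$.
\end{definition}

We always fix such a presentation and regard $\cE$ as a full subcategory of $\PSh_\cV(\cC)$.
We put $g_c=a(y_c)$, so that $[g_c,X]=X(c)$ for $X\in\cE$.

\begin{lemma}\label{basic}
Let $(\cV,\cG)$ be a base.
\begin{enumerate}
\item Every arrow of $\cV$ is a filtered colimit of arrows of $\cF$.
\item If the base is exact, then filtered colimits are lex in every $\cV$-topos.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\cF$ is dense and closed under finite colimits, $\cV$ is a reflective subcategory of $\Ind(\cF)$.
Every arrow of $\Ind(\cF)$ is a filtered colimit of arrows of $\cF$ \cite[Proposition 5.3.5.15]{HTT}.
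Apply the reflector.

(2) In $\PSh_\cV(\cC)$ this is checked with the functors $e_c$.
A colimit in $\cE$ is the image, under the lex functor $a$, of the colimit of presheaves.
\end{proof}

\section{The plus-construction}

The base $(\cV,\cG)$ is assumed to be exact in this section and the next.

\subsection{Adjoining a diagonal filler}\label{sec:filler}

Let $\cD$ be a small full subcategory of a presentable $\cV$-category, closed under finite limits and under cotensors by objects of $\cF$.
Fix a map $u:A\to B$ in $\cD$.
For $k:K\to K'$ in $\cF$ we have the map
\[
\pbh ku:A^{K'}\longrightarrow Q(k):=A^K\times_{B^K}B^{K'} .
\]
A map $d\to Q(k)$ is the same as a square $k\to[d,u]$ in $\cV^\to$.

Let $\cM$ be a presentable $\cV$-category, and let $\Lex(\cD,\cM)\subseteq\Fun_\cV(\cD,\cM)$ be the full subcategory of lex functors.
It is defined by the invertibility of a set of natural transformations between accessible limit-preserving functors to $\cM$.
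It is therefore presentable, and its inclusion is accessible and preserves limits \cite[Theorem 5.5.3.18]{HTT}.

Suppose given $F_0\in\Lex(\cD,\cM)$, a map $k:K\to K'$ of $\cM$, and a square $s:k\to F_0u$.
For a lex functor $F$ under $F_0$, let $\Fill_s(F)$ be the space of diagonal fillers of the composite square $k\to F_0u\to Fu$.
This is the fiber, over that square, of
\begin{equation}\label{eq:fill}
\Map(K',FA)\longrightarrow\Map_{\cM^\to}(k,Fu).
\end{equation}
The functor $\Fill_s:\Lex(\cD,\cM)_{F_0/}\to\cS$ is accessible and preserves limits.
So it is corepresented by an object $F_0\to F_0[s]$ \cite[Proposition 5.5.2.7]{HTT}.

\begin{lemma}\label{filler}
The following identifications hold under $eF_0$, $F_0$ and $h^d$ respectively.
\begin{enumerate}
\item If $e:\cM\to\cM'$ is a cocontinuous lex $\cV$-functor, then $e\circ F_0[s]=(eF_0)[es]$.
\item If $k=\colim k_i$ is a filtered colimit and $s_i:k_i\to F_0u$ is the restriction of $s$, then $F_0[s]=\colim F_0[s_i]$.
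\item Suppose that $\cM=\cV$, that $F_0=h^d$, and that $k$ is an arrow of $\cF$.
Let $R\to d$ be the base change of $\pbh ku$ along the map $d\to Q(k)$ corresponding to $s$.
Then $F_0[s]=h^R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The right adjoint $r$ of $e$ is lex.
Composition with $e$ and $r$ thus gives an adjunction between $\Lex(\cD,\cM)_{F_0/}$ and $\Lex(\cD,\cM')_{eF_0/}$.
Applying $e\dashv r$ to \eqref{eq:fill} gives $\Fill_s(rF')=\Fill_{es}(F')$.
So both sides corepresent the same functor.

(2) The map \eqref{eq:fill} for $k$ is the limit of the same maps for the $k_i$.
Hence $\Fill_s=\lim\Fill_{s_i}$.

(3) Let $F:\cD\to\cV$ be lex.
Then \eqref{eq:fill} is the map $\Map(\unit,F\pbh ku)$.
Since $F$ preserves the pullback defining $R$, the Yoneda lemma (E2) gives
\[
\Map(h^R,F)=\Map(h^d,F)\times_{\Map(k,Fu)}\Map(K',FA).
\]
The fiber of this space over a given map $h^d\to F$ is $\Fill_s(F)$.
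\end{proof}

\subsection{The plus-construction of a map}

\begin{definition}[Elementary cover]
Let $u$ be a map in a $\cV$-topos $\cE$.
An \emph{elementary cover} of $u$ is a base change $R\to g_c$ of a map $\pbh ku$, where $c\in\cC$ and $k$ is an arrow of $\cF$.
For a set of maps $\Sigma$, we write $\Sigma\cov$ for the set of elementary covers of its members.
\end{definition}

A \emph{pointed endofunctor} of $\cE$ is a $\cV$-functor $F:\cE\to\cE$ with a $\cV$-natural transformation $\eta:\id\to F$, its \emph{unit}.
The unit of a composite $FG$ is $X\to FX\to FGX$, or equivalently $X\to GX\to FGX$.

\begin{proposition}\label{plus}
Let $u:A\to B$ be a map in a $\cV$-topos $\cE$.
There is a pointed lex endofunctor $T_u$ of $\cE$ with the following properties.
\begin{enumerate}
\item We have $T_uX=a(X^+)$, where $X^+(c)=\colim_i[R_i,X]$ for a cofiltered diagram of elementary covers $R_i\to g_c$ of $u$.
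The diagram does not depend on $X$, and the unit is induced by the maps $R_i\to g_c$.
\item The square $u\to T_uu$ factors in $\cE^\to$ through an invertible arrow.
\item Let $\phi:\cE\to\cM$ be a cocontinuous lex $\cV$-functor to a presentable $\cV$-category.
If $\phi$ inverts $u$, then it inverts all the units $X\to T_uX$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\cP=\PSh_\cV(\cC)$.
Choose $\iota:\cD\subseteq\cP$ as in Section~\ref{sec:filler}, containing $A$, $B$ and the representables.
The functor $\iota$ is lex.
Let $s:u\to\iota u$ be the identity square, and put $\tau=\iota[s]$.
By Lemma~\ref{kan}, the map $\iota\to\tau$ extends to a map $\id_\cP\to\widehat\tau$.
For $X\in\cE$, define
\[
X^+=\widehat\tau X\qquad\text{and}\qquad T_uX=a(X^+).
\]

(1) Fix $c$, and write $u(c)=\colim k_i$ as in Lemma~\ref{basic}.
The functor $e_c$ is cocontinuous and lex, and $e_c\iota=h^{y_c}$.
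The three parts of Lemma~\ref{filler} give
\[
e_c\tau=\colim_i h^{R'_i}
\]
under $h^{y_c}$, where $R'_i\to y_c$ is a base change of $\pbh{k_i}u$ in $\cP$.
Since the base is exact, this filtered colimit in $\Lex(\cD,\cV)$ is computed objectwise.
Lemma~\ref{kan} now gives $e_c\widehat\tau=\colim_i[R'_i,-]$.

This is a filtered colimit of lex functors, for every $c$.
Hence $\widehat\tau$ is lex, and so is $T_u$.
Put $R_i=a(R'_i)$.
The map $\pbh{k_i}u$ lies in $\cE$ and $a$ is lex, so $R_i\to g_c$ is an elementary cover.
Finally, $[R'_i,X]=[R_i,X]$ for $X\in\cE$.

(2) The square $u\to\widehat\tau u=\tau u$ has a diagonal filler by construction.
This means that it factors through $\id_B$.
Apply $a$.

(3) Put $e=\phi a$.
By Lemma~\ref{filler}(1) we have $e\tau=(e\iota)[es]$.
The source $eu$ of the square $es$ is invertible, so $\Fill_{es}$ takes contractible values.
Thus $e\iota\to e\tau$ is invertible.
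By Lemma~\ref{kan}, so is $e\to e\widehat\tau$.
\end{proof}

Let $S_u$ be the colimit of the sequence
\[
\id\xrightarrow{\ \eta\ }T_u\xrightarrow{\ T_u\eta\ }T_u^2\xrightarrow{\ T_u^2\eta\ }T_u^3\longrightarrow\cdots .
\]

\begin{corollary}\label{inverts}
The pointed endofunctor $S_u$ is lex.
It inverts $u$ and all the elementary covers of $u$.
\end{corollary}

\begin{proof}
It is a filtered colimit of lex functors.
Each square $T_u^nu\to T_u^{n+1}u$ is the image under $T_u^n$ of the square $u\to T_uu$, so it factors through an invertible arrow.
By cofinality, $S_uu$ is a colimit of invertible arrows.
A lex functor that inverts $u$ also inverts every base change of every $\pbh ku$.
\end{proof}

\subsection{Transfinite iteration}

In this subsection, $\cE$ is any presentable $\cV$-category in which filtered colimits are lex.
A \emph{transfinite composite} of pointed endofunctors $S_j$ is the last term of a chain $(L_\alpha)_{\alpha\le\lambda}$ of the following form.
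We have $L_0=\id$ and $L_{\alpha+1}=S_{j(\alpha)}L_\alpha$, with transition map $\eta L_\alpha$, and we take colimits at limit ordinals.

\begin{lemma}\label{iteration}
Let $W$ be a set of maps of $\cE$, and let $(S_j)_{j\in J}$ be a set of pointed lex endofunctors.
Suppose that
\begin{itemize}
\item[(a)] every $w\in W$ is inverted by some $S_j$;
\item[(b)] the unit $X\to S_jX$ is invertible for every $j$ and every $W$-local $X$.
\end{itemize}
Then some transfinite composite $L$ of the $S_j$ takes its values in $\Loc(\cE,W)$.
The reflector $\rho$ onto $\Loc(\cE,W)$ is a retract of $L$ as a pointed endofunctor, and is therefore lex.
Moreover, $\rho$ inverts every map that is inverted by some $S_j$.
\end{lemma}

\begin{proof}
If $J$ is empty then so is $W$, and we take $L=\id$.
Assume that $J$ is not empty.
For any map $w$ and object $Z$, enriched naturality of the unit factors $[w,\eta_Z]$ in $\cV^\to$ as
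\begin{equation}\label{eq:factor}
[w,Z]\longrightarrow[S_jw,S_jZ]\longrightarrow[w,S_jZ].
\end{equation}
Suppose that $S_jw$ is invertible and $Z$ is $W$-local.
By (b), $[w,Z]$ is then a retract of an invertible arrow.
This proves the last assertion.

Choose an infinite regular cardinal $\lambda>|J|$ such that the domains and codomains of the maps $K\otimes w$, for $K\in\cF$ and $w\in W$, are $\lambda$-compact.
Choose $j:\lambda\to J$ taking each value cofinally often, and put $L=L_\lambda$.
For such $K$ and $w$, and any $X$,
\[
\Map(K\otimes w,LX)=\colim_{\alpha<\lambda}\Map(K,[w,L_\alpha X])
\]
in $\cS^\to$.
By (a) and \eqref{eq:factor}, cofinally many transition maps factor through an invertible arrow.
Let $n\geq0$.
Any square from the arrow $S^{n-1}\to1$ to the colimit factors through some stage, hence through an invertible arrow, and so has a diagonal filler.
By Whitehead's theorem the colimit is invertible.
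Thus $LX$ is $W$-local.

Let $r:\id\to\rho$ and $\eta:\id\to L$ be the units.
We have just shown that $rL$ is invertible, and $\eta\rho$ is invertible by (b).
The two composites
\[
\rho\xrightarrow{\ \rho\eta\ }\rho L\xrightarrow{(rL)^{-1}}L
\qquad\text{and}\qquad
L\xrightarrow{\ Lr\ }L\rho\xrightarrow{(\eta\rho)^{-1}}\rho
\]
are morphisms of pointed endofunctors.
At $X$, their composite is an endomorphism of $\rho X$ under $X$, so it is invertible.
Hence $\rho$ is a retract of the lex functor $L$.
\end{proof}

\begin{lemma}\label{cartesian}
Fix a map $f$ of $\cE$.
The pointed lex endofunctors $F$ for which the square $f\to Ff$ is cartesian are closed under composition, filtered colimits and retracts.
\end{lemma}

\begin{proof}
The square $f\to FGf$ is the composite of $f\to Ff$ with the image under $F$ of $f\to Gf$.
Both are cartesian.
Filtered colimits and retracts of cartesian squares are cartesian.
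\end{proof}

\section{Congruences and higher sheaves}

\subsection{Congruences}

\begin{definition}[Congruence]
A \emph{congruence} in a presentable $\cV$-category is a saturated class of maps closed under tensors, finite limits, and cotensors by objects of $\cF$.
We write $\Sigma\cg$ for the smallest congruence containing $\Sigma$.
\end{definition}

The class of maps inverted by a cocontinuous lex $\cV$-functor is a congruence.
Let $\Sigma\dbc$ be the class of all base changes of the maps $\Delta^n(u^G)$, for $u\in\Sigma$, $G\in\cG$ and $n\ge0$.
We have $\Sigma\subseteq\Sigma\dbc\subseteq\Sigma\cg$ by Lemma~\ref{finlim}.

\begin{lemma}\label{closure}
In a $\cV$-topos, let $\cN$ be a class of maps that contains the isomorphisms and is closed under composition and retracts.
If $\Sigma\dbc\subseteq\cN$, then $\Sigma\cov\subseteq\cN$.
\end{lemma}

\begin{proof}
Let $\cA\subseteq\cN$ consist of the maps $w$ such that every base change of every $\Delta^nw$ lies in $\cN$.
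It contains the isomorphisms and is closed under diagonals and base change.
It is closed under retracts, because a base change of a retract of a map is a retract of a base change of that map.

Let $f,g\in\cA$ be composable.
Every base change of $gf$ lies in $\cN$.
Moreover $\Delta(gf)=g'\circ\Delta f$, where $g'$ is a base change of $\Delta g$.
So $\Delta(gf)$ is again a composite of two maps of $\cA$, and by induction so is every $\Delta^n(gf)$.
Hence $gf\in\cA$.
By Lemma~\ref{finlim}, $\cA$ is closed under finite limits.

Let $u:A\to B$ be in $\Sigma$.
The class of objects $K$ with $u^K\in\cA$ contains $\cG$ and is closed under finite colimits and retracts, so it contains $\cF$.
For $k:K\to K'$ in $\cF$, the map $u^{K'}$ is $\pbh ku$ followed by a base change of $u^K$.
The cancellation property in Lemma~\ref{finlim} gives $\pbh ku\in\cA$.
\end{proof}

\subsection{Higher sheaves}

\begin{definition}[$\Sigma$-sheaf]\label{def:sheaf}
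Let $\Sigma$ be a class of maps in a presentable $\cV$-category $\cE$.
An object is a \emph{$\Sigma$-sheaf} if it is local for every map in $\Sigma\dbc$.
We denote the full subcategory of $\Sigma$-sheaves by $\Sh(\cE,\Sigma)$.
\end{definition}

For the base $(\cS,\{1\})$, this is \cite[Definition 4.3.1]{ABFJ}.

\begin{theorem}\label{main}
Let $(\cV,\cG)$ be an exact base, $\cE$ a $\cV$-topos, and $\Sigma$ a set of maps of $\cE$.
\begin{enumerate}
\item An object is a $\Sigma$-sheaf if and only if it is local for the set $\Sigma\cov$.
\item The reflector $\rho:\cE\to\Sh(\cE,\Sigma)$ is lex, and $\Sh(\cE,\Sigma)$ is a $\cV$-topos.
\item The class of maps inverted by $\rho$ is
\[
\Sigma\cg=(\cF\otimes\Sigma\dbc)\sat=(\cF\otimes\Sigma\cov)\sat .
\]
\item For every presentable $\cV$-category $\cM$, composition with $\rho$ is an equivalence from the cocontinuous lex $\cV$-functors $\Sh(\cE,\Sigma)\to\cM$ to the cocontinuous lex $\cV$-functors $\cE\to\cM$ that invert $\Sigma$.
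\item The reflector $\rho$ is a transfinite composite of the functors $S_u$, for $u\in\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $W=\Sigma\cov$.
Let $\rho$ be the reflector onto $\Loc(\cE,W)$, and let $\cK$ be the class of maps it inverts.
Let $(\cL,\cR)$ be the factorization system generated by the set $\cF\otimes W$.

Let $f:X\to Y$ belong to $\cR$.
By density of $\cF$, the square $[g_c,f]\to[R,f]$ is cartesian in $\cV$ for every $R\to g_c$ in $W$.
Passing to the filtered colimit in Proposition~\ref{plus}(1), we see that $f\to f^+$ is cartesian, for each $u\in\Sigma$.
Since $a$ is lex, $f\to T_uf$ is cartesian.
By Lemma~\ref{cartesian}, so is $f\to S_uf$.

Taking $Y=1$ shows that the $S_u$ satisfy condition (b) of Lemma~\ref{iteration}.
Condition (a) is Corollary~\ref{inverts}.
Hence $\rho$ is lex, it inverts $\Sigma$, and it is a retract of a transfinite composite $L$ of the $S_u$ with local values.
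By Lemma~\ref{cartesian} again, the square $f\to\rho f$ is cartesian for every $f\in\cR$.

We claim that
\[
\cL\ \subseteq\ (\cF\otimes\Sigma\dbc)\sat\ \subseteq\ \Sigma\cg\ \subseteq\ \cK\ \subseteq\ \cL .
\]
For the first inclusion, apply Lemma~\ref{closure} to the class of maps $w$ with $\cF\otimes w\subseteq(\cF\otimes\Sigma\dbc)\sat$.
The second follows from the closure properties of $\Sigma\cg$.
The third holds because $\cK$ is a congruence containing $\Sigma$.
For the fourth, factor $g\in\cK$ as $g=fl$ with $l\in\cL$ and $f\in\cR$.
Then $l\in\cK$, so $\rho f$ is invertible.
Since $f$ is a base change of $\rho f$, it is invertible, and $g\in\cL$.

All these classes are thus equal.
Comparing their right orthogonals gives $\Sh(\cE,\Sigma)=\Loc(\cE,W)$.
This proves (1) and (3).
It also proves (2), with the presentation $\rho a$.

For (4), let $\phi:\cE\to\cM$ be cocontinuous and lex.
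It inverts $\Sigma$ if and only if it inverts $\Sigma\cg=\cK$.
In that case it factors uniquely through $\rho$ by a cocontinuous $\cV$-functor.
This functor is the restriction of $\phi$ to the sheaves, so it is lex.
Conversely, the composite of $\rho$ with a lex functor is lex.

For (5), Proposition~\ref{plus}(3) applied to $\rho$ shows that all the units of $T_u$ lie in $\cK$.
This property of pointed endofunctors is preserved by composition and filtered colimits, so it holds for $L$.
The map $X\to LX$ lies in $\cK$ and its target is a sheaf.
It is therefore the reflection of $X$.
\end{proof}

\section{The range of the theorem}

\subsection{Exactness of the base is necessary}

The definitions of $\cV$-topoi and $\Sigma$-sheaves make sense over any base.

\begin{theorem}\label{converse}
A base $(\cV,\cG)$ is exact if and only if $\Sh(\cE,\Sigma)$ has a lex reflector for every $\cV$-topos $\cE$ and every set of maps $\Sigma$.
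\end{theorem}

\begin{proof}
One direction is Theorem~\ref{main}.
For the other, it suffices to treat colimits over a directed poset $I$.
The diagram category $\cE=\cV^I$ is the category of enriched presheaves on $I^{\mathrm{op}}$.
The representable $y_i$ has value $\unit$ at every $l\ge i$ and is initial elsewhere.
Let $\Sigma$ consist of the maps $y_j\to y_i$ for $i\le j$.

A $\Sigma$-sheaf has invertible transition maps, so it is constant.
Conversely, limits and cotensors in $\cE$ are objectwise, so each $w\in\Sigma\dbc$ is invertible at all sufficiently large $l$.
Then $\colim w$ is invertible, and the constant diagrams are local for $w$.
The sheaves are thus the constant diagrams, and the reflector is $\colim:\cV^I\to\cV$.
It is lex by hypothesis.
\end{proof}

\subsection{Two counterexamples}

For the rest of this section, the base is $(\cS,\{1\})$ unless otherwise stated.
The next two categories are compactly generated, so their filtered colimits are lex.
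In each, $\Sigma$ consists of one monomorphism $u$, whose higher diagonals are invertible.

\begin{example}[Universal colimits do not suffice]\label{ex:quasi}
Let $\cQ$ be the 1-category of triples $X=(E,X_0,X_1)$ consisting of a map of sets $p:X_0\to X_1$ and a subset $E\subseteq X_0$.
Limits and filtered colimits are computed termwise.
A general colimit is computed termwise on $X_0$ and $X_1$, and its subset is the union of the images of the given subsets.
It follows that colimits are universal.

Let $u:(\emptyset,\emptyset,1)\to(\emptyset,1,1)$.
Its base changes are the maps $(\emptyset,\emptyset,Z_1)\to(\emptyset,Z_0,Z_1)$.
So $X$ is a sheaf exactly when $p$ is bijective, and the reflector is $X\mapsto(p(E),X_1,X_1)$.

The subobjects $(\{x\},\{x\},1)$ and $(\{x'\},\{x'\},1)$ of $(\{x,x'\},\{x,x'\},1)$ intersect in $(\emptyset,\emptyset,1)$.
The first three objects reflect to the terminal object, but the intersection reflects to $(\emptyset,1,1)$.
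The reflector is not left-exact.

This also shows that density cannot be dropped from the definition of a base.
Take $\cV=\cE=\cQ$ with the cartesian product, and $\cG=\{1\}$.
The sheaves are unchanged, since $K\times w$ is a base change of $w$.
\end{example}

\begin{example}[Arrows of groups]\label{ex:groups}
Let $\cE$ be the 1-category of group homomorphisms $Z_0\to Z_1$, and let
\[
u:(2\ZZ\subset\ZZ)\longrightarrow(\ZZ=\ZZ).
\]
A base change of $u$ has the form $(H\to Z_1)\to(Z_0\to Z_1)$, with $H$ of index at most two in $Z_0$.
A homomorphism $Z_1\to\ZZ$ vanishes on $H$ if and only if it vanishes on $Z_0$.
Hence $X=(0\to\ZZ)$ is a sheaf.

For a group $\Gamma$, write $v_\Gamma:(0\to\Gamma)\to(\Gamma=\Gamma)$.
A congruence containing $u$ contains its cobase change $v_{\ZZ/2}$.
It then contains the coproduct $v_{\ZZ/2*\ZZ/2}$, and its base change $v_\ZZ$ along an embedding $\ZZ\to\ZZ/2*\ZZ/2$.
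But $X$ is not local for $v_\ZZ$.
So the sheaves have no left-exact reflector.
\end{example}

\subsection{Presentable categories}

Let $\overline\Sigma$ be the smallest class containing $\Sigma$ that is closed under base change, cobase change, diagonals and codiagonals.
The next result is analogous to Dilworth's description of lattice congruences \cite{Dil}.
For lex localizations of presentable 1-categories, see Borceux and Kelly \cite{BK}.

\begin{theorem}\label{ab5}
Let $\Sigma$ be a set of maps in a presentable category $\cE$ whose filtered colimits are lex.
Then the $\overline\Sigma$-local objects form an accessible lex localization of $\cE$.
Its reflector inverts $\Sigma$ universally among cocontinuous lex functors.
\end{theorem}

\begin{proof}
Let $\cB$ be the class of finite composites of isomorphisms and maps of $\overline\Sigma$.
It is closed under the four operations, by the formula for $\Delta(gf)$ used in Lemma~\ref{closure} and its dual.
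By Lemma~\ref{finlim} and its dual, it has the 3-for-2 property.

Choose a small dense full subcategory $\cD\subseteq\cE$ that contains $\Sigma$ and is closed under finite limits and finite colimits.
Let $W$ be the set of maps of $\cB$ lying in $\cD$.
The localization of a finitely complete category at a class that contains the isomorphisms, satisfies 3-for-2 and is closed under base change has finite limits, and the localization functor preserves them \cite[Section 7.5]{Cis}.
By this and its dual, $\gamma:\cD\to\cD[W^{-1}]$ preserves finite limits and finite colimits.

The reflector of $\PSh(\cD)$ onto the $W$-local presheaves is $\sigma=\gamma^*\gamma_!$.
It is lex because $\gamma$ is \cite[Proposition 6.1.5.2]{HTT}.
It also preserves $\Ind(\cD)$.
Indeed, $\gamma_!$ preserves filtered colimits of representables, and $\gamma^*$ preserves the presheaves that take finite colimits to limits.

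The restricted Yoneda functor $N:\cE\to\Ind(\cD)$ is fully faithful and has a left adjoint $b$.
The functor $b$ is lex, because every cospan of $\Ind(\cD)$ is a filtered colimit of cospans of $\cD$, and filtered colimits are lex in both $\Ind(\cD)$ and $\cE$.
Hence $b\sigma N$ is a pointed lex endofunctor of $\cE$.
It inverts $W$, and its unit is invertible on $W$-local objects.
By Lemma~\ref{iteration}, the reflector onto $\Loc(\cE,W)$ is lex.

This reflector inverts $\Sigma$, hence $\overline\Sigma$.
So the $W$-local and $\overline\Sigma$-local objects coincide.
Finally, every cocontinuous lex functor inverting $\Sigma$ inverts $W$, which gives the universal property.
\end{proof}

\begin{remark}
The hypothesis on filtered colimits is necessary if the conclusion is to hold in all diagram categories $\cE^I$.
To see this, repeat the proof of Theorem~\ref{converse} with the maps $y_j\otimes Z\to y_i\otimes Z$, where $Z$ runs through a set of generators of $\cE$.
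\end{remark}

\subsection{Proper classes of maps}

Let $\cE$ be an ordinary topos, and let $\Sigma$ be an arbitrary class of maps.
Each subset $\Lambda\subseteq\Sigma$ has a lex reflector $\rho_\Lambda$ and a factorization system $(\Lambda\cg,\cR_\Lambda)$.
A map $f$ lies in $\cR_\Lambda$ if and only if the square $f\to\rho_\Lambda f$ is cartesian \cite[Proposition 3.1.10]{ABFJ}.
Both classes are closed under base change and descend along surjective families \cite[Proposition 3.2.7]{ABFJ}.

We have $\Sigma\cg=\bigcup_\Lambda\Lambda\cg$, since this union is a congruence.
Put $\cR=\bigcap_\Lambda\cR_\Lambda=(\Sigma\cg)^\perp$, and let $\cR[B]\subseteq\cE_{/B}$ consist of the maps of $\cR$ with codomain $B$.
For $g:B'\to B$, the functor $g^*$ preserves $\Sigma\cg$, so its right adjoint $g_*$ takes $\cR[B']$ to $\cR[B]$.
In particular, $\cR[B]$ is closed under limits and internal homs.

The next proof uses the universe of modal objects, as in \cite{RSS}.

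\begin{lemma}\label{universe}
Every map of $\cR$ is a base change of a map between $\Sigma$-sheaves.
\end{lemma}

\begin{proof}
There is only a set of monomorphisms whose codomain lies in a given set of generators.
Choose $\Lambda_0$ so that $\Lambda_0\cg$ contains those which lie in $\Sigma\cg$.
By descent along surjective families, $\Lambda_0\cg$ then contains every monomorphism of $\Sigma\cg$.

Let $f\in\cR$.
Classify $f$ by a map to an object classifier \cite[Theorem 6.1.6.8]{HTT}.
Let $U$ be the image of the classifying map, and let $p:\widetilde U\to U$ be the restriction of the universal family.
Then $f$ is a base change of $p$ along a surjection, so $p\in\cR$.

The diagonal $U\to U\times U$ is the object of isomorphisms between the two pullbacks of $p$ to $U\times U$.
An isomorphism is a map together with a left inverse and a right inverse.
So this object is a finite limit of internal homs between objects of $\cR[U\times U]$.
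Hence the diagonal of $U$ lies in $\cR$.

Let $\Lambda\supseteq\Lambda_0$.
The unit square of the diagonal is cartesian, which says that $U\to\rho_\Lambda U$ is a monomorphism.
So is its base change $\widetilde U\to\rho_\Lambda\widetilde U$.
These two maps lie in $\Sigma\cg$, hence in $\Lambda_0\cg$, and their targets are $\Lambda_0$-sheaves.
Therefore $\rho_\Lambda p=\rho_{\Lambda_0}p$.
As $\Lambda$ is arbitrary, $\rho_{\Lambda_0}p$ is a map between $\Sigma$-sheaves.
Both $p$ and $f$ are base changes of it.
\end{proof}

The \emph{weak Vop\v enka principle} says that the opposite of the category of ordinals has no full embedding into a locally presentable 1-category.
It implies that, in any presentable category, the objects local for any class of maps form a reflective subcategory \cite{CG}.

\begin{theorem}\label{classes}
Let $\Sigma$ be any class of maps in a topos $\cE$.
The class $\cW$ of maps for which all $\Sigma$-sheaves are local is a congruence.
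If $\Sh(\cE,\Sigma)$ is reflective, then the reflector is lex.
Every cocontinuous lex functor to a topos that inverts $\Sigma$ then factors through it, uniquely, by a cocontinuous lex functor.
Under the weak Vop\v enka principle, this applies to every $\Sigma$.
\end{theorem}

\begin{proof}
The class $\cW$ is saturated and has the 3-for-2 property.
Its members are left orthogonal to the maps between sheaves, hence to all of $\cR$ by Lemma~\ref{universe}.

Let $w:A\to B$ be in $\cW$, let $g:B'\to B$ be a map, and let $X$ be a sheaf.
Then $g_*(X\times B')$ lies in $\cR[B]$, so it is right orthogonal to $w$.
By adjunction, $X$ is local for $g^*w$.
Thus $\cW$ is closed under base change, and it is a congruence by \cite[Proposition 4.2.3]{ABFJ}.

If the reflector exists, it inverts exactly $\cW$, so it is lex \cite[Proposition 6.2.1.1]{HTT}.
Let $\phi$ be a cocontinuous lex functor to a topos that inverts $\Sigma$.
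It inverts $\Sigma\dbc$, so its right adjoint takes values in sheaves.
Hence $\phi$ inverts $\cW$ and factors uniquely through the reflector.
The induced functor is the restriction of $\phi$ to the sheaves, which is cocontinuous and lex.
\end{proof}

We make no claim that $\Sh(\cE,\Sigma)$ is presentable in this situation.

\section{Applications}

\subsection{Bases generated by their unit}

\begin{corollary}\label{verbatim}
Suppose that $(\cV,\{\unit\})$ is an exact base, and let $\Sigma$ be a set of maps in a $\cV$-topos $\cE$.
Consider the objects $X$ such that $\Map(w,X)$ is invertible for every base change $w$ of every $\Delta^nu$, with $u\in\Sigma$.
They form a lex localization of the underlying category of $\cE$.
It inverts $\Sigma$ universally among ordinary functors that preserve colimits and finite limits.
\end{corollary}

\begin{proof}
Every $K\in\cF$ is built from $\unit$ by finite colimits and retracts, so $K\otimes w\in\{w\}\sat$.
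Hence these objects are the $\Sigma$-sheaves, and Theorem~\ref{main}(3) reads $\Sigma\cg=(\Sigma\dbc)\sat$.
Any functor that preserves colimits and finite limits and inverts $\Sigma$ inverts this class.
\end{proof}

Besides topoi and $n$-topoi, this applies to diagrams of pointed spaces, of connective spectra and of $E_\infty$-monoids, and to their accessible lex localizations.
Example~\ref{ex:groups} shows that it does not extend to diagrams of groups.

\subsection{Sheaves on \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}

Suppose that the monoidal structure of $\cV$ is cartesian.
Then $K\otimes w$ is a base change of $w$ in any $\cV$-topos: this holds objectwise for presheaves, and it is preserved by $a$.
So Definition~\ref{def:sheaf} can be stated with mapping spaces in place of enriched homs.

Take $\cV=\Cat_1$, and note that $[0]$ is a retract of $[1]$.
The lex localization generated by $\Sigma$ then consists of the objects $X$ such that $\Map(w,X)$ is invertible for all base changes $w$ of the maps $\Delta^m(u^{[1]})$, with $u\in\Sigma$ and $m\geq 0$.

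Elementary covers connect this with the classical sheaf condition.
Let $\cV=\Cat_n$, and let $\cC$ be a small $(\infty,n+1)$-category.
A \emph{sieve} is a map of presheaves $R\to y_c$ such that each $R(d)\to\cC(d,c)$ is the inclusion of a full subcategory.
The following result is a higher analogue of the left-exactness of Street's associated sheaf functor \cite{Str}.

\begin{corollary}
Let $J$ be a set of sieves on $\cC$ that contains the maximal sieves and is closed under binary intersections and under base change along the maps of $\cC$.
Consider the presheaves $X$ such that $X(c)\to[R,X]$ is an equivalence for every $R\to y_c$ in $J$.
They form a $\Cat_n$-topos.
The reflector preserves finite limits and cotensors by all compact $(\infty,n)$-categories.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to show that $J\cov=J$.
Taking $k=(\emptyset\to1)$ gives $J\subseteq J\cov$.

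Conversely, let $u:R\to y_d$ be in $J$, and let $k:K\to K'$ be an arrow of $\cF$.
Since $u^K$ is a monomorphism, $\pbh ku$ is a base change of $u^{K'}$.
The object $K'$ is the filtered colimit of its full subcategories with finitely many equivalence classes of objects.
Being compact, it is one of them.
Let $x_1,\dots,x_m$ represent its objects.

A functor out of $K'$ lands in a full subcategory exactly when the images of $x_1,\dots,x_m$ do.
So $u^{K'}$ is the intersection of the base changes of $u$ along the $m$ evaluations $y_d^{K'}\to y_d$.
Every base change of $\pbh ku$ to a representable is therefore a finite intersection of members of $J$.
\end{proof}

\end{document}
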